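# Lifetime of self-trapped excitations: A many-body proof for the two-dimensional Bose-Hubbard dimer array

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a square array of Bose-Hubbard dimers coupled by a weak density interaction, we prove that both dispersal and self-trapping of energy occur in the exact quantum dynamics. We place $m$ Josephson quasiparticles on one dimer of $n$ atoms, with $1\ll m\ll n$. If their interaction parameter $u_J$ exceeds $4$, a finite fraction remains on a single site for a time $\exp[c\min(n/m,m)]$, even in exponentially large arrays. For $u_J>23/4$, at least two thirds remain on the original site. For small $u_J$, no site retains the excitation on time average. For exchange-symmetric states, one-particle entropy is localized together with the energy.

---

In a bosonic Josephson junction, interactions can prevent a population imbalance from oscillating away [1,2]. When junctions are coupled, their Bogoliubov excitations, called josons, hop between them and attract one another [3]. Dey and Vardi [4] found that this attraction can trap energy in a two-dimensional array that transports no atoms. In their simulations a weak single-site excitation disperses, whereas a strong one forms a breather carrying energy and entropy. Their quantum calculation keeps the state a product over sites. As shown below, this is an approximation, so the fate of the excitation under the exact dynamics was left open.

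For classical lattices, the existence of breathers [5], their long-time stability [6], and their energy thresholds [7] are established. The classical results closest to ours are an energy criterion for single-site data in the discrete nonlinear Schrödinger equation [8], and resonant normal forms for small Klein-Gordon breathers, with stability over exponentially long times [9].

Quantum breathers have been studied by perturbative, instanton and numerical methods [10]. Rigorous prethermalization theorems [11,12] give approximate conservation laws, but they require the local norm of the perturbation to be small compared with the level spacing. Here the joson-nonconserving terms on the excited site have size $m^2/n$, which can be arbitrarily large. Mori's extension to large spins [13] would require the on-site interaction to be weak. These theorems also control densities, and do not show that an excitation stays in one place.

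Here we prove trapping for the full Hamiltonian, at any fixed repulsive on-site interaction, with explicit sufficient thresholds and a lifetime bound that survives the classical limit. We know of no earlier result of this kind for a quantum lattice whose excitation number is not conserved. We borrow the resonant normal form from [9,11], the idea of estimating it uniformly in Planck's constant from [14], the energy argument from [8], and exponential weights from [15]. Every estimate needed is derived below.

Each site of a periodic $M\times M$ lattice, $M\ge5$, holds $n$ atoms in two modes and thus carries a spin $n/2$. The Hamiltonian is [4]

$$H=\sum_i\left(-KL_{x,i}+UL_{z,i}^2\right)+\mathcal U\sum_{\langle ij\rangle}L_{z,i}L_{z,j}.\tag{1}$$

We set $K=1$, $u=Un>0$ and $v=\mathcal Un/2$, with $0<v\le1/40$. Constants $C$ depend only on $u$ and may change from line to line.

The coupling entangles the sites. For the product of coherent states used in [4], with site $0$ excited, the reduced state of that dimer obeys $1-\mathrm{Tr}\rho_0^2=2\mathcal U^2n\,\mathrm{Var}(L_{z,0})\,t^2+O(t^3)$. We therefore assume no factorization.

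The Holstein-Primakoff transformation writes $n/2-L_{x,i}=N_i=A_i^\dagger A_i$. Up to a constant,

$$H=\sum_ih_i+\frac v2\sum_{\langle ij\rangle}X_iX_j,\qquad h_i=N_i+\frac u4X_i^2,\tag{2}$$

$$X_i=\frac{2L_{z,i}}{\sqrt n}=A_i^\dagger\gamma(N_i/n)+\gamma(N_i/n)A_i,\qquad\gamma(x)=\sqrt{\max(1-x,0)}.\tag{3}$$

These formulas define $H$ on Fock space, where it commutes with the projector on the physical subspace $\{N_i\le n\text{ for all }i\}$.

With $\omega=\sqrt{1+u}$, the Bogoliubov operators are defined by $A_i\pm A_i^\dagger=\omega^{\mp1/2}(c_i\pm c_i^\dagger)$. Let $\nu_i=c_i^\dagger c_i$ and $\mathcal N=\sum_i\nu_i$. The quadratic part of $h_i$ is $\omega\nu_i$ plus a constant. Its quartic part is $-(u/4n)(A_i+A_i^\dagger)^2A_i^\dagger A_i$, up to ordering. Keeping the joson-conserving parts of this term and of the leading coupling gives the effective interaction of [4],

$$H_J=K_J\sum_{\langle ij\rangle}(c_i^\dagger c_j+c_j^\dagger c_i)-\frac\beta n\sum_i\nu_i^2,\qquad K_J=\frac v{2\omega},\quad\beta=\frac{u(4+u)}{8\omega^2}.\tag{4}$$

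For $m\ge10$ josons, the relevant parameters are

$$\varepsilon=\frac mn,\qquad u_J=\frac{\beta\varepsilon}{K_J}=\frac{u(4+u)}{4v\sqrt{1+u}}\,\frac mn.$$

Let $E_0$ be the physical ground-state energy and $\tilde H=H-E_0$. Let $P$ project on physical states with $\tilde H\le2\omega m$. We call a normalized physical state $\psi$ an *$\eta$-excitation*, $\eta\le1$, if

$$\|(\tilde H-\omega m)\psi\|\le\eta m,\qquad\|(\nu_0-m)\psi\|\le\eta m.\tag{5}$$

We show below that a local pulse applied to the ground state produces such a state. Brackets $\langle\cdot\rangle_t$ denote expectation values in $e^{-iHt}\psi$.

**Theorem 1 (dispersal).** *Let $1/m\le u_J\le1$ and $t_1=u_J^{-4/9}/v$. For every normalized $\psi=P\psi$, every site $j$ and every $t_0$,*

$$\frac1{t_1}\int_{t_0}^{t_0+t_1}\langle\nu_j\rangle_t\,dt\le Cm\left(u_J^{2/9}+\frac1M\right).$$

To state the trapping result, define

$$\kappa(p)=\min\left\{5(1-p)+\tfrac43p,\ \ 4\sqrt{p(1-p)}+3(1-p)\right\}.$$

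**Theorem 2 (self-trapping).** *Fix $u>0$ and $\delta>0$. Fix also $u_*>4$ and $p\in(\frac12,1)$ with $2u_*p(1-p)>\kappa(p)$. There are $c,\eta_0>0$ with the following property. Suppose that $\varepsilon,1/m,\eta\le\eta_0$, and put*

$$T=\exp[c\min(n/m,\,m)].$$

*Then, for every $M\le T$, every $\eta$-excitation and every $|t|\le T$:*

*(a) If $u_J\ge4$, then $\langle\max_i\nu_i\rangle_t\ge(1-4/u_J-\delta)m$.*

*(b) If $u_J\ge u_*$, then with probability at least $1-\delta$, a measurement at time $t$ gives $\nu_0\ge pm$ and $\nu_i\le(1-p)m$ for all $i\ne0$.*

The value $p=2/3$ is allowed for every $u_*>23/4$. For large $u_*$ one may take $1-p=(4+o(1))/u_*^2$. At fixed $u_J$ the lifetime bound is $\exp[c'\min(1/v,nv)]$, compared with the hopping time $1/v$.

Both proofs begin by bounding local occupations in terms of the total excitation energy.

**Lemma 1.** *For every set of sites $B$ and every $0\le d\le m$, on the physical subspace,*

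$$N_B\equiv\sum_{i\in B}N_i\le2\tilde H+C|B|,\qquad\|(N_i+m)^{d/2}P\|\le(Cm)^{d/2}.\tag{6}$$

*Proof.* Equation (3) gives $X_i^2\le4N_i+2$. Let $e_B$ be the lowest energy of the terms of $H$ that do not involve $B$. Taking their ground state, with $N_i=0$ on $B$, shows that $E_0\le e_B+u|B|/4$. If $B'$ consists of $B$ and its neighbours, then $H\ge e_B+N_B-v\sum_{j\in B'}X_j^2$. Hence

$$N_B\le\tilde H+C|B|+4vN_{B'}.$$

Since $|B'|\le5|B|$ and $20v\le1/2$, iteration gives the first bound.

Next let $f=e^{\lambda N_i}$, and let $a=\|fP\|$ be attained at the unit vector $\xi=P\xi$. Put $\phi=f\xi$. Because $\tilde H\xi$ lies in the range of $P$,

$$|\langle\phi,f\tilde Hf^{-1}\phi\rangle|\le2\omega ma^2.$$

The Hermitian part of $fHf^{-1}-H$ is $\sum_{|j|\le2}(\cosh\lambda j-1)H^{(j)}$, where $H^{(j)}$ changes $N_i$ by $j$. By the first bound, its quadratic form is at most $C\lambda^2(\tilde H+1)$ in absolute value. For small fixed $\lambda$, it follows that $\langle\phi,\tilde H\phi\rangle\le Cma^2$, and so $\langle\phi,N_i\phi\rangle\le Cma^2$.

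Jensen's inequality now gives $1=\|f^{-1}\phi\|^2\ge a^2e^{-Cm}$, so $a\le e^{Cm}$. Finally, split the spectrum of $N_i$ at $C'm$ with $C'$ large. Above that point $(x+m)^{d/2}e^{-\lambda x}$ is decreasing, and the second bound follows. ∎

A product of $d$ factors $A_i,A_i^\dagger$ maps $\phi$ to a vector of norm at most $\|(N_i+d)^{d/2}\phi\|$. Thus Lemma 1 also gives

$$\|\nu_i^kP\|\le(Cm)^k\qquad(2k\le m).\tag{7}$$

The forms $N_i+1$, $\nu_i+1$ and $h_i+1$ are comparable. Since $|\gamma(x)-1|\le x$, we also have

$$\|(h_i-\omega\nu_i)\phi\|\le C\|\phi\|+\frac Cn\|(N_i+1)^2\phi\|.\tag{8}$$

For an $\eta$-excitation, $(1-P)\psi$ has norm at most $\eta$ and excitation energy at most $2\eta^2m$. Theorem 1 therefore applies to $\eta$-excitations with an extra term $C\eta^2m$. Moreover, $\langle h_i\rangle_t=\omega\langle\nu_i\rangle_t+O(1+\varepsilon m+\eta m)$ at all times, so the joson numbers measure the dimer energies.

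To prepare an $\eta$-excitation, apply $e^{-i\vartheta L_{y,0}}$ to a ground state, with $\vartheta^2=4\varepsilon/\omega$. The pulse replaces $N_0$ and $X_0$ by

$$n\sin^2\tfrac\vartheta2+N_0\cos\vartheta\pm\tfrac{\sqrt n}2X_0\sin\vartheta,\qquad X_0\cos\vartheta\pm\sqrt n\,(1-2N_0/n)\sin\vartheta.$$

By Lemma 1 with $m=10$, the low moments of $N_i$ in the ground state are bounded. Both $h_0$ and $\tilde H$ therefore act on the new state as $\omega m$, with an error of norm $O(\varepsilon m+\sqrt m)$. With (8), this gives (5) with $\eta=O(\varepsilon+m^{-1/2})$, for every $M$. Applying the same pulse to the product state $N_i=0$ gives a coherent preparation as in [4], and adds $O(M^2/m)$ to $\eta$.

We now treat weak excitations, which behave almost linearly.

*Proof of Theorem 1.* The range of $P$ is invariant, so we may take $t_0=0$. Let $Y_j=2L_{y,j}/\sqrt n$, let $\mathsf A$ be the adjacency matrix, and let $\Omega=(\omega^2+v\mathsf A)^{1/2}$. The exact Heisenberg equations are

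$$\dot X=-Y,\qquad\dot Y=\Omega^2X-F,\qquad F_j=\frac un(X_jN_j+N_jX_j)+\frac{2v}nN_j(\mathsf AX)_j.$$

Lemma 1 gives $\|F_jP\|\le C\varepsilon\sqrt m$. The combination $a=\Omega X-iY$ obeys $\dot a=-i\Omega a+iF$.

Put $\ell=vt_1\ge1$. Expanding $\Omega$ in powers of $v\mathsf A$ gives $|e^{-i\Omega t}(j,k)|\le e^{Cv|t|-|j-k|}$. For $|t|\le t_1$, the entries with $k$ outside a ball $B$ of radius $C\ell$ about $j$ have total absolute value at most $Ce^{-\ell}$. By unitarity and Cauchy-Schwarz, those inside have total at most $C\ell$. The forcing thus contributes at most $C\ell t_1\varepsilon\sqrt m\le C\ell^2u_J\sqrt m$ to $\|a_j(t)\psi\|$. The initial data outside $B$ contribute at most $Ce^{-\ell}\sqrt m$.

For the data inside, set $\phi_k=a_k\psi$ on $B$ and $\phi_k=0$ elsewhere. We have

$$X_k^2+Y_k^2=2+4N_k-4N_k^2/n.\tag{9}$$

Since $\Omega$ has a summable kernel and $\ell^2\le m$, Lemma 1 gives $\sum_k\|\phi_k\|^2\le Cm$. Now majorize the time window by a Gaussian, pass to lattice momenta $q$, and apply the Schur test:

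$$\frac1{t_1}\int_0^{t_1}\|(e^{-i\Omega t}\phi)_j\|^2dt\le Cm\,\max_q\frac1{M^2}\sum_{q'}e^{-t_1^2(\Omega_q-\Omega_{q'})^2/2}\le Cm\left(\ell^{-1/2}+\frac1M\right).$$

The last step holds because the fraction of momenta with $\cos q_1'+\cos q_2'$ in any interval of length $1/\ell$ is at most $C(\ell^{-1/2}+1/M)$.

The same estimates hold for $a^\dagger$. They hold at every site and $\Omega^{-1}$ has a summable kernel, so they pass to $X_j$ and $Y_j$. By (9), the time average of $\langle N_j\rangle_t$ is at most $Cm(\ell^{-1/2}+1/M+\ell^4u_J^2+\varepsilon)$. Insert $\ell=u_J^{-4/9}$, and use $\varepsilon\le Cu_J$, $1\le mu_J$ and $\nu_j\le C(N_j+1)$. ∎

For strong excitations, we must control the terms that were discarded in (4). From now on $u_J\ge4$, so $v\le C\varepsilon$, and $M\le T$. Write $\mu=\min(1/\varepsilon,m)$. The symbol $o(1)$ refers to $\eta_0\to0$, uniformly in the remaining variables. A quantity is *negligible* if its norm is at most $(mM)^Ce^{-m/C}$. For small $c$, it remains $o(1)$ after multiplication by $T$.

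Let $\mathcal K_R$ be the finite-dimensional subspace of Fock space on which every $\nu_i\le Rm$. By (7) with $k=\lfloor m/2\rfloor$, there is $R_0\ge1$, depending only on $u$, such that the component of $P$ outside $\mathcal K_{R_0}$ is negligible. Fix $R=R_0+3$ and $\mathcal K=\mathcal K_R$, with projector $\Pi$.

A *word* $w$ is a product of an even number of letters $b_i=c_i/\sqrt m$ or $b_i^\dagger$. Let $d_i(w)$ count its letters at site $i$. An operator has *order* $k\ge1$ if it is a combination $\sum_wF_ww$ of words of length at most $2k+2$. We define

$$\|F\|_*=\inf\ \max_i\sum_w|F_w|\,d_i(w),$$

where the infimum is over such representations. Constants have zero seminorm.

The bracket $\{F,G\}=im[F,G]$ of two words is a sum of words, one for each deletion of a conjugate pair of letters. If $F$ and $G$ have orders $k$ and $l$, their bracket therefore has order $k+l$, and

$$\|\{F,G\}\|_*\le(2k+2l+2)\|F\|_*\|G\|_*\le3(k+l)\|F\|_*\|G\|_*.\tag{10}$$

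To see this, fix a letter of $F$ at site $i$. There are at most $2k+1$ other letters to delete, and summing over the partners of each costs $\|G\|_*$. The letters of $G$ are counted in the same way.

A word of length $d\le m$ satisfies $\|w\Pi\|\le(R+1)^{d/2}$, and it changes $\nu_i$ by a definite amount of size at most $d_i(w)$. Let $F$ have order $k$ with $2k+2\le m$, and let $\varphi(\nu_i)$ be a real function with Lipschitz constant $\lambda\le1$. Then

$$\|(F-\text{const})\Pi\|\le M^2C^k\|F\|_*,\tag{11}$$

$$\|\Pi[F,\varphi]\Pi\|+\|\Pi(e^\varphi Fe^{-\varphi}-F)\Pi\|\le\lambda C^k\|F\|_*.\tag{12}$$

If $F$ is also Hermitian and commutes with $\mathcal N$, then on $\mathcal K$, with $|0\rangle$ the joson vacuum,

$$\pm\big(F-\langle0|F|0\rangle\big)\le C^k\|F\|_*\,\mathcal N/m.\tag{13}$$

Indeed, normal ordering a word of length $d$ produces coefficients whose sum is at most $\sum_j\binom d{2j}(d/m)^j\le2^d$. Each nonconstant term has the form $b_i^\dagger w'b_j$, with $i,j$ sites of the original word. Its expectation in $\phi\in\mathcal K$ is at most $(R+1)^{d/2}\|b_i\phi\|\|b_j\phi\|$ in modulus.

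Fix $C_2=C_2(u)$ large enough that $C_2^k$ dominates all the factors $C^k$ from (11)–(13), including any polynomial factors in $k$ used below.

**Lemma 2 (normal form).** *Let $r=\lfloor c_1\mu\rfloor$ and $D=\lfloor m/10\rfloor$, with $c_1=c_1(u)$ small and $c\ll c_1$. There are a unitary $W$ on $\mathcal K$, a real number $E_*\ge E_0-o(m)$, and a Hamiltonian $H'=\Pi(\omega\mathcal N+Z+\mathcal R)\Pi$ such that:*

*(i) $[W\Pi(H-E_*)-H'W\Pi]P$ is negligible.*

*(ii) For all $y$ and all $\sigma>0$, $\ \|\mathbf 1(\nu_i\ge y+\sigma m)\,W^{\pm1}\,\mathbf 1(\nu_i\le y)\|\le e^{-(\sigma-C\varepsilon)m}$.*

*(iii) $[Z,\mathcal N]=0$, and $\pm(Z-H_J)\le C\varepsilon(\varepsilon+1/m)\mathcal N$ on $\mathcal K$.*

*(iv) Up to constants, $Z=m\sum_{k=1}^r\varepsilon^kZ_k$ and $\mathcal R=m\sum_{k=r+1}^D\varepsilon^kZ_k$, where $Z_k$ has order $k$. Moreover $\|\mathcal R\Pi\|\le CmM^2e^{-r}$, and*

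$$\sum_{k=j}^r(C_2\varepsilon)^k\|Z_k\|_*\le C\varepsilon^j\quad(j=1,2),\qquad\sum_{k=j}^D(C_2\varepsilon)^k\|Z_k\|_*\le Ce^{-j}\quad(j\ge1).\tag{14}$$

*Proof.* The Taylor coefficients of $\gamma$ have absolute sum $2$, and the remainder after degree $D$ is at most $2x^{D+1}$ for all $x\ge0$. Insert this expansion in (2). The discarded terms are bounded through products of at most $4D+6\le m$ creation and annihilation operators, and have total norm at most $CmM^2(C\varepsilon)^{D+1}$ on $\mathcal K$. Up to a constant and a negligible error, $H\Pi$ thus equals $m\mathsf H\Pi$, where

$$\mathsf H=\frac{\omega\mathcal N}m+V,\qquad V=\sum_{k=1}^D\varepsilon^kV_k,\qquad\|V_k\|_*\le C^k.$$

Here $V_k$ has order $k$, and $v/\varepsilon$ is treated as a bounded parameter.

We seek $\chi=\sum_{k=1}^r\varepsilon^k\chi_k$, and expand $e^{s\{\chi,\cdot\}}\mathsf H=\omega\mathcal N/m+\sum_{k\ge1}\varepsilon^k\mathsf H_k(s)$ as a formal series. Put $y_k=\{\chi_k,\omega\mathcal N/m\}$ and $y=\sum_k\varepsilon^ky_k$. Then $\mathsf H_k(1)=y_k+G_k$ for $k\le r$, where $G_k$ is the coefficient of $\varepsilon^k$ in

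$$e^{\{\chi,\cdot\}}V+\sum_{j\ge1}\frac{\{\chi,\cdot\}^jy}{(j+1)!}.$$

This coefficient involves only $\chi_1,\dots,\chi_{k-1}$. Let $G_k^{(q)}$ be its part that changes $\mathcal N$ by $q$, and choose the Hermitian operator

$$\chi_k=\sum_{q\ne0}\frac{G_k^{(q)}}{i\omega q}.$$

Set $Z_k=\mathsf H_k(1)$. For $k\le r$ we then have $Z_k=G_k^{(0)}$, which commutes with $\mathcal N$. The seminorms of $\chi_k$, $y_k$ and $Z_k$ are at most $\|G_k\|_*$.

To bound these, fix $k\le r$ and put $x=1/(C_1k)$. Choose $C_1=C_1(u)$ so that $\sum_l\|V_l\|_*x^l\le1/(24k)$. By (10), the sums $g_j=\sum_{l\le j}\|G_l\|_*x^l$ with $j\le k$ satisfy

$$g_j\le\frac{e^{3kg_{j-1}}}{24k}+\left(e^{3kg_{j-1}}-1\right)g_{j-1}.$$

Induction from $g_0=0$ gives $g_j\le1/(12k)$. In particular, $\|G_k\|_*\le(C_1k)^k$.

For the higher orders, weight order $k$ by $x^k$ with $x=1/(C_1r)$. Then $\chi$ has weighted seminorm at most $1/(12r)$. Applying the exponential to a term of order $l$ multiplies its weighted seminorm by at most

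$$\sum_{j\ge0}\frac1{j!}\prod_{i=1}^j\frac{3(l+ir)}{12r}=\left(\frac43\right)^{1+l/r}.$$

Summing over the terms of $V$ and $y$ gives

$$\|\mathsf H_k(s)\|_*\le C(C_1r)^k\qquad(k\ge1,\ 0\le s\le1).$$

Choose $c_1\le1/10$ with $C_1C_2c_1\le e^{-2}$. Since $r\varepsilon\le c_1$, these bounds give (14), and the first sum in (14) also holds for $\chi_k$.

Fix the constant in $\mathcal R$ by (11), and that in $Z$ by $Z|0\rangle=0$. This proves (iv). The term $m\varepsilon Z_1$ equals $H_J$ up to a constant and an ordering correction $O(\varepsilon/m)\mathcal N$. Applying (13) to the terms with $k\ge2$ proves (iii).

Define $W_s=e^{ism\Pi\chi\Pi}$ and $W=W_1$. By (12), conjugation with $e^{\nu_i}$ changes the generator by at most $C\varepsilon m$ in norm. Hence $\|e^{\nu_i}W_se^{-\nu_i}\|\le e^{C\varepsilon m}$ for $|s|\le1$, which proves (ii) for all these $W_s$.

It remains to turn the formal series into an operator identity. Let

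$$H_s=\Pi\Big(\omega\mathcal N+m\sum_{k=1}^D\varepsilon^k\mathsf H_k(s)\Big)\Pi.$$

The difference $\partial_sH_s-i[m\Pi\chi\Pi,H_s]$ has two sources.

- Truncating the series leaves terms of orders $D+1$ through $D+r$. By (10) and (11), their sum is a real constant plus a negligible operator.
- The inner projectors $\Pi$ leave an operator of norm at most $(mM)^C$. It vanishes on $\mathcal K_{R-1}$, because all words have length at most $m$.

If $\phi\in\mathcal K_{R_0}$ or $\phi=W^\dagger|0\rangle$, then (ii) places $W_s\phi$ in $\mathcal K_{R-1}$ up to a negligible error, for $0\le s\le1$. Integrating $\partial_s(W_s^\dagger H_sW_s)\phi$ gives

$$\Pi H\phi=(W^\dagger H'W+E_*)\phi+\text{negligible}\tag{15}$$

for such unit vectors, with one real constant $E_*$. Both $\|\Pi H\|$ and $|E_*|$ are at most $(mM)^C$, and $P$ is negligible outside $\mathcal K_{R_0}$. This proves (i).

Finally, $W^\dagger|0\rangle$ has energy $E_*+o(m)$ by (15) and (iv). Its unphysical component is negligible, since $\|(N_i/n)^k\Pi\|\le(C\varepsilon)^k$ for $2k\le m$. The variational principle gives $E_0\le E_*+o(m)$. ∎

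The remainder $\mathcal R$ need not be small in norm when $m$ is large. We will instead use its commutators with macroscopic observables, which is why the lifetime bound is uniform in the classical limit.

*Proof of Theorem 2.* Let $\phi=W\Pi P\psi$ and $\phi(t)=e^{-iH't}\phi$. By Lemma 2(i), $e^{-iHt}\psi$ equals $W^\dagger\phi(t)$ up to a phase and an $o(1)$ error, for $|t|\le T$. Define $Q=-\Pi Z\Pi/(\beta\varepsilon m)$. On the sectors with $\mathcal N\le2m$, Lemma 2(iii) gives, in operator norm,

$$Q=\sum_i\left(\frac{\nu_i}m\right)^2-\frac{J}{u_Jm}+o(1),\qquad J=\sum_{\langle ij\rangle}(c_i^\dagger c_j+c_j^\dagger c_i).\tag{16}$$

In particular, $Q$ is bounded by $C$ there, because $\pm J\le4\mathcal N$.

We first locate the initial state. By (5) and Lemma 2(ii), $\phi$ is $o(1)$-close to a subspace on which $\nu_0=m+o(m)$. Lemma 2 also gives

$$\langle\phi,H'\phi\rangle\le\omega m+o(m),\qquad H'\ge(\omega-C\varepsilon)\mathcal N-o(m).$$

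Hence $\langle\phi,(\mathcal N-\nu_0)\phi\rangle=o(m)$. By Markov's inequality, we may also require $\mathcal N-\nu_0=o(m)$ on that subspace. There $J$ has norm $o(m)$, so $Q-1$ has norm $o(1)$.

For a small fixed $\zeta>0$, let $\Pi_\zeta$ be the joint spectral projector of $(\mathcal N/m,Q)$ on $[1-\zeta,1+\zeta]^2$. We have shown that $(1-\Pi_\zeta)\phi=o(1)$. We replace $\phi$ by $\Pi_\zeta\phi$, which changes $\phi(t)$ by $o(1)$ at all times. Below, constants $C'$ and $c'$ may also depend on the fixed small parameters.

Next we show that the state stays in this window. Equations (10), (11) and (14) give

$$\|[\Pi\mathcal R\Pi,\mathcal N/m]\|+\|\mathbf 1(\mathcal N\le2m)[\Pi\mathcal R\Pi,Q]\|\le CM^2e^{-r}.$$

In the second term the inner projectors have no effect, since $\mathcal R$ changes $\mathcal N$ by at most $m$.

Choose a smooth function $g$ equal to $1$ on $[1-\zeta,1+\zeta]$ and supported in $[1-2\zeta,1+2\zeta]$. Put $\Phi=g(\mathcal N/m)g(Q)$, which commutes with $\Pi(\omega\mathcal N+Z)\Pi$. Writing $g$ as a Fourier integral and using $[Q,\mathcal N]=0$, we obtain $\|[H',\Phi]\|\le C'M^2e^{-r}$. Since $\Phi\phi=\phi$,

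$$\|(1-\Pi_{2\zeta})\phi(t)\|\le C'|t|M^2e^{-r}.\tag{17}$$

For part (a), combine (16) with $\pm J\le4\mathcal N$ and $\sum_i\nu_i^2\le\mathcal N\max_i\nu_i$. Every unit vector in the range of $\Pi_{2\zeta}$ then satisfies

$$\langle\max_i\nu_i\rangle/m\ge1-4/u_J-C\zeta-o(1).$$

By (17), the same bound holds in $\phi(t)$ for the bounded observable $\min(\max_i\nu_i,2m)$. Lemma 2(ii), summed over sites, shows that $W^\dagger$ lowers $\max_i\nu_i$ by more than $\zeta m$ only with amplitude $M^2e^{-(\zeta-C\varepsilon)m}=o(1)$. Taking $\zeta$ small proves (a).

For part (b), we exhibit a barrier. For any positive weights $z_i$,

$$\pm(c_i^\dagger c_j+c_j^\dagger c_i)\le\frac{z_j}{z_i}\nu_i+\frac{z_i}{z_j}\nu_j.$$

Take $z=9$ at the origin, $3$ on its neighbours and $2$ elsewhere. Alternatively, take $z=1$ at the origin and $\rho\le1$ elsewhere. These choices give

$$\pm J\le\tfrac43\nu_0+5(\mathcal N-\nu_0),\qquad\pm J\le4\rho\,\nu_0+(3+1/\rho)(\mathcal N-\nu_0).$$

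Choose $p'\in(p,1)$ with $2u_*p'(1-p')>\kappa(p')$, and put $\rho=\frac12\sqrt{(1-p')/p'}$. Use also $\sum_i\nu_i^2\le\nu_0^2+(\mathcal N-\nu_0)^2$. At $\mathcal N=m$ and $\nu_0=p'm$, the resulting upper bound on (16) is

$$1-2p'(1-p')+\kappa(p')/u_*+o(1),$$

which is strictly below $1$. By continuity, there are $\sigma,\zeta>0$ with $2\zeta\le\sigma$ and $3\sigma\le\min(p'-p,1-p')$ such that

$$\langle Q\rangle\le1-4\zeta\quad\text{in states with}\quad|\mathcal N/m-1|\le2\zeta,\ \ |\nu_0/m-p'|\le3\sigma.\tag{18}$$

We now bound tunnelling into this barrier. Let

$$f=\exp\big[\lambda\max(3\sigma m-|\nu_0-p'm|,\,0)\big].$$

By (12) and (14), $\|fQf^{-1}-Q\|\le C\lambda$. Choose $\lambda$ so that this is at most $\zeta$.

Let $a=\|f\Pi_{2\zeta}\|$ be attained at the unit vector $\xi=\Pi_{2\zeta}\xi$. The vector $(Q-1)\xi$ lies in the same subspace and has norm at most $2\zeta$. Therefore $\|(Q-1)f\xi\|\le3\zeta a$. On the other hand, the part of $f\xi$ outside the layer in (18) has norm at most $1$, so (18) gives $\|(Q-1)f\xi\|\ge4\zeta(a-1)-C$. Thus $a\le C/\zeta$, and

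$$\|\mathbf 1(|\nu_0/m-p'|\le2\sigma)\,\Pi_{2\zeta}\|\le C'e^{-\lambda\sigma m}.\tag{19}$$

Let $\Theta$ be the function of $\nu_0/m$ that equals $0$ below $p'-\sigma$, equals $1$ above $p'+\sigma$, and is linear in between. Its Lipschitz constant in $\nu_0$ is $1/(2\sigma m)$. By (12) and (14),

$$\|[\Pi Z\Pi,\Theta]\|\le C',\qquad\|[\Pi\mathcal R\Pi,\Theta]\|\le C'e^{-r}.$$

On states outside the layer in (19), only words longer than $\sigma m$ contribute to the first commutator. Their total is at most $C'e^{-\sigma m/2}$. Combining this with (17) and (19) gives

$$\|[H',\Theta]\phi(t)\|\le C'(1+|t|)M^2e^{-c'\mu}.$$

Initially $(1-\Theta)\phi=o(1)$. Integrating in time, we find for $|t|\le T$ and $c<c'/4$ that

$$\|(1-\Theta)\phi(t)\|\le o(1)+C'T^4e^{-c'\mu}=o(1).$$

Thus, with probability $1-o(1)$, the state $\phi(t)$ has $\nu_0\ge(p+2\sigma)m$ and $\mathcal N-\nu_0\le(1-p-\sigma)m$. Applying Lemma 2(ii) at every site proves (b). ∎

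The same bounds localize the one-particle entropy. Exchanging the two modes of all dimers is the symmetry $(-1)^{\sum_iN_i}$, which commutes with $H$ and $\nu_0$. The larger parity component of an $\eta$-excitation is, after normalization, a $\sqrt2\eta$-excitation. In such a state $\langle L_{y,i}\rangle_t=\langle L_{z,i}\rangle_t=0$, so the one-particle entropy of dimer $i$ is exactly

$$\mathcal S_i=-x_i\ln x_i-(1-x_i)\ln(1-x_i),\qquad x_i=\langle N_i\rangle_t/n.$$

Under the hypotheses of Theorem 2(b), with $\delta\le1/2$, we have $\varepsilon/C\le x_0\le C\varepsilon$. For $i\ne0$, Eq. (7) and Cauchy-Schwarz give $x_i\le C(1-p+\sqrt\delta)\varepsilon$. For sufficiently small $\eta_0$ and all $|t|\le T$, it follows that

$$\mathcal S_0\ge\frac\varepsilon C\ln\frac1\varepsilon,\qquad\max_{i\ne0}\frac{\mathcal S_i}{\mathcal S_0}\le C\left(1-p+\sqrt\delta\right).$$

The last ratio can be made $O(u_*^{-2})$ for large $u_*$.

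In summary, the exact dimer array disperses weak excitations and traps strong ones, with the two regimes separated on the scale $m/n\sim v$. Trapping survives inter-site entanglement and the nonconservation of josons for exponentially long times. The thresholds $4$ and $23/4$ are sufficient conditions, and we have not located the transition within the interval left open by Theorem 1. Theorem 2 requires small $m/n$, large $m$ and $M\le T$. Its constants have not been evaluated, so it does not certify the particular parameters simulated in [4].

---

[1] A. Smerzi, S. Fantoni, S. Giovanazzi, and S. R. Shenoy, Phys. Rev. Lett. **79**, 4950 (1997).

[2] M. Albiez *et al.*, Phys. Rev. Lett. **95**, 010402 (2005).

[3] M. P. Strzys and J. R. Anglin, Phys. Rev. A **81**, 043616 (2010).

[4] A. Dey and A. Vardi, arXiv:1612.06578.

[5] R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).

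[6] D. Bambusi, Nonlinearity **9**, 433 (1996); arXiv:1209.1012.

[7] S. Flach, K. Kladko, and R. S. MacKay, Phys. Rev. Lett. **78**, 1207 (1997); M. I. Weinstein, Nonlinearity **12**, 673 (1999).

[8] P. G. Kevrekidis, J. A. Espinola-Rocha, Y. Drossinos, and A. Stefanov, arXiv:0711.1895.

[9] S. Paleari and T. Penati, arXiv:1404.2730; D. E. Pelinovsky, T. Penati, and S. Paleari, arXiv:1905.11647.

[10] V. Fleurov, R. Schilling, and S. Flach, Phys. Rev. E **58**, 339 (1998); R. A. Pinto and S. Flach, arXiv:1003.0984.

[11] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[12] M. Gallone, arXiv:2604.13781.

[13] T. Mori, Phys. Rev. B **98**, 104303 (2018).

[14] D. Bambusi, S. Graffi, and T. Paul, Commun. Math. Phys. **207**, 173 (1999).

[15] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982); I. Arad, T. Kuwahara, and Z. Landau, J. Stat. Mech. (2016) 033301.
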